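\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Rd}{\bar{\mathbb{R}}_+^d}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\Gb}{\mathbb{G}}
\newcommand{\Bc}{\mathcal{B}_\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\oP}{o_{\Prob}}
\newcommand{\OP}{O_{\Prob}}
\newcommand{\weak}{\rightsquigarrow}
\newcommand{\weakP}{\overset{\Prob}{\underset{\xi}{\rightsquigarrow}}}
\newcommand{\Pconv}{\overset{\Prob}{\to}}
\newcommand{\pdm}{\mathit{pdm}}
\newcommand{\dm}{\mathit{dm}}

\title{An elementary proof of the multiplier bootstrap theorems\\ for tail copulas}
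\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\"ucher and Dette proved that the bivariate empirical tail copula process
converges weakly under weak smoothness assumptions, and that two multiplier
bootstrap procedures estimate its limit consistently. We give a short,
self-contained proof of these results under the original assumptions. The
oscillations of the empirical process and of the multiplier process are
controlled by one estimate, obtained from L\'evy's reflection inequality on thin
strips. One expansion then removes the estimated marginals, with or without
multipliers.

No entropy bound, chaining argument, functional central limit theorem or
functional delta method is used, and the only central limit theorem required is
Lindeberg's. The proof is the same in every dimension. It also shows that the two
bootstrap processes are asymptotically equivalent.
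\end{abstract}

\section{Introduction}

Tail copulas describe the dependence between the components of a random vector
when these components are extreme. Let $X=(X_1,\dots,X_d)$, $d\ge2$, have
continuous marginal distribution functions $F_1,\dots,F_d$ and copula $C$. Its
lower tail copula is
\begin{equation}\label{eq:tc}
 \Lambda(x)=\lim_{t\to\infty}t\,C(x/t),\qquad
 x\in\Rd:=[0,\infty]^d\setminus\{(\infty,\dots,\infty)\},
\end{equation}
where arguments of $C$ larger than $1$ are replaced by $1$. We assume throughout
that the limit exists. The upper tail copula, an equivalent form of the stable
tail dependence function, is the lower tail copula of $-X$, so we only discuss
lower tails. Rank-based estimation of these functions was developed by
Huang~\cite{Huang}, Drees and Huang~\cite{DH} and Schmidt and
Stadtm\"uller~\cite{SS}. For $d=2$, B\"ucher and Dette~\cite{BD} established weak
convergence of the empirical tail copula process without assuming smoothness at
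the origin (their Theorem~2.2). They also introduced the partial derivatives
multiplier bootstrap and the direct multiplier bootstrap, and proved that both are
consistent (their Theorems~3.3 and~3.4, prepared by Theorems~3.1 and~3.2).

The proofs in \cite{BD} use a good deal of empirical process theory. Entropy and
measurability conditions are verified in order to apply a conditional multiplier
theorem for classes of functions changing with $n$ (Kosorok~\cite{Kos},
Theorem~11.23). The map that standardizes the marginals is shown to be Hadamard
differentiable, and the delta method for the bootstrap is adapted to a space
without a norm. Other work offers alternatives to parts of this scheme. Einmahl
\textit{et al.}~\cite{EKS} obtained the limit of the empirical stable tail
dependence function in any dimension by a direct expansion, starting from a
functional limit theorem for known marginals and a Skorohod construction. B\"ucher
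and Kojadinovic~\cite{BK} reduced conditional weak convergence to unconditional
joint weak convergence, which then remains to be proved. More recently, B\"ucher
\textit{et al.}~\cite{BCEV} derived finite-sample linearizations and bootstrap
results in high dimensions under quantitative smoothness conditions, and Choudhury
\textit{et al.}~\cite{CDG} carried the direct multiplier bootstrap over to
checkerboard estimators.

This paper proves all five theorems of \cite{BD} named above, by means of two
simplifications. The first concerns tightness. After symmetrization, an increment
over a distance $\delta$ in one coordinate involves only the observations in a
strip of width $2\delta$. The marginals are uniform, so the fourth moment of the
sum over such a strip is of order $\delta^2$, whatever the copula. By L\'evy's
inequality the same holds for the supremum over the strip. There are only
$O(1/\delta)$ strips, and adding their contributions gives tightness in a single
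step. Since the fourth moment is taken over the random signs alone, the argument
also covers multipliers that have just a finite variance.

The second simplification concerns the unknown marginals. We expand an empirical
tail copula with arbitrary nonnegative weights, under the joint law of data and
weights. The weights $1$ give the limit theorem. The bootstrap weights give a
second expansion, and the difference of the two is the direct multiplier process.
A remainder that is negligible under the joint law is also negligible given the
data, so no delta method for the bootstrap is needed.

The individual tools are classical. Iterating a maximal inequality over the
coordinates to obtain tightness goes back to Wichura~\cite{Wich}; see Paranjape
and Park~\cite{PP} for the multiparameter L\'evy inequality. Summing over short
intervals is the device in the usual proof of Donsker's theorem
(Billingsley~\cite{Bill}). Our expansion is a weighted version of the arguments of
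Segers~\cite{Seg} and Einmahl \textit{et al.}~\cite{EKS}, which combine the
inversion lemma of Vervaat~\cite{Ver} with the mean value theorem. Approximation
on a grid is the standard way to prove a conditional multiplier theorem (van der
Vaart and Wellner~\cite{VW}, Section~2.9). Our contribution is the proof assembled
from these tools, in which Lemmas~\ref{lem:osc} and~\ref{lem:lin} serve both the
estimator and its bootstrap versions. We write it for general $d$, as this costs
nothing.

Section~\ref{sec:etc} states the limit theorem for the empirical tail copula, and
Section~\ref{sec:boot} states the bootstrap theorems. The proofs are given in
Appendix~\ref{app:A}. Two classical inequalities are proved in
Appendix~\ref{app:B}, which also lists the textbook facts that we use.

\section{Empirical tail copulas}\label{sec:etc}

Let $X_i=(X_{i1},\dots,X_{id})$, $i\ge1$, be independent copies of $X$, and let
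$k=k(n)\to\infty$ with $k=o(n)$. Write $F_{np}$ for the empirical distribution
function of $X_{1p},\dots,X_{np}$. As in \cite{BD}, the generalized inverse of a
nondecreasing, right-continuous function $G\ge0$ is
\[
 G^-(u)=\inf\{t: G(t)\ge u\}\quad(u>0),\qquad G^-(0)=\sup\{t:G(t)=0\},
\]
with $\inf\emptyset=\infty$. The empirical tail copula and its analogue for known
marginals are
\begin{align*}
 \hat\Lambda(x)&=\frac1k\sum_{i=1}^n
   \ind\{X_{ip}\le F_{np}^-(kx_p/n)\text{ for all }p\},\\
 \tilde\Lambda(x)&=\frac1k\sum_{i=1}^n\ind\{V_i\le x\},\qquad
   V_i=\frac nk\bigl(F_1(X_{i1}),\dots,F_d(X_{id})\bigr).
\end{align*}
Each $V_{ip}$ is uniform on $[0,n/k]$, and $\Lambda_n(x):=(n/k)C(kx/n)$ is the
mean of $\tilde\Lambda(x)$.

For $M\in\Nat$, let $T_M$ be the set of $x\in\Rd$ whose finite coordinates are at
most $M$, and put $\|f\|_M=\sup_{x\in T_M}|f(x)|$. We work in the space $\Bc$ of
real functions on $\Rd$ that are bounded on every $T_M$, with the metric
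\[
 \varrho(f,g)=\sum_{M=1}^\infty2^{-M}(\|f-g\|_M\wedge1).
\]
Weak convergence in the sense of Hoffmann-J{\o}rgensen is denoted by $\weak$. For
random functions, the symbols $\oP$ and $\OP$ refer to outer probability and are
meant uniformly on each $T_M$ (on each $[0,M]$ for functions of one variable).

The bias is controlled by the condition
\begin{equation}\label{eq:bias}
 \sqrt k\,\|\Lambda_n-\Lambda\|_M\to0\qquad\text{for every }M\in\Nat.
\end{equation}
It follows from the assumptions of \cite{BD}, namely that
$|\Lambda(x)-tC(x/t)|=O(A(t))$ locally uniformly and $\sqrt kA(n/k)\to0$. Their
further assumption $\Lambda\not\equiv0$ will not be needed. We begin with the
result of Schmidt and Stadtm\"uller~\cite{SS} for known marginals, which our
argument proves along the way.

\begin{lemma}\label{lem:known}
There is a tight centered Gaussian field $\Gb$ in $\Bc$, continuous on every
$T_M$, with $\Exp\,\Gb(x)\Gb(y)=\Lambda(x\wedge y)$. If \eqref{eq:bias} holds,
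then
\[
 \tilde\alpha_n:=\sqrt k(\tilde\Lambda-\Lambda)\weak\Gb\qquad\text{in }\Bc.
\]
\end{lemma}

For unknown marginals we need the smoothness condition of \cite{BD}: for all $p$
and $M$,
\begin{equation}\label{eq:smooth}
 \partial_p\Lambda\text{ exists and is continuous on }\{x\in T_M:0<x_p<\infty\}.
\end{equation}
We set $\partial_p\Lambda(x)=0$ if $x_p\in\{0,\infty\}$. For $0\le t<\infty$, let
$f^{(p)}(t)$ be the value of $f$ at the point with $p$th coordinate $t$ and all
other coordinates $\infty$. The function $\Lambda$ inherits the following
properties from $C$: it is nondecreasing and $1$-Lipschitz in each finite
coordinate, it vanishes when a coordinate is zero, and $\Lambda^{(p)}(t)=t$. In
particular $0\le\partial_p\Lambda\le1$, and the linear map
\[
 Df(x)=f(x)-\sum_{p:\,x_p<\infty}\partial_p\Lambda(x)f^{(p)}(x_p)
\]
satisfies $\|Df\|_M\le(d+1)\|f\|_M$. For $d=2$, the next result contains
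Theorem~2.2 of \cite{BD}.

\begin{theorem}\label{thm:clt}
If \eqref{eq:bias} and \eqref{eq:smooth} hold, then
\[
 \alpha_n:=\sqrt k(\hat\Lambda-\Lambda)=D\tilde\alpha_n+\oP(1)\weak D\Gb
 \qquad\text{in }\Bc.
\]
\end{theorem}

\section{Multiplier bootstrap approximation}\label{sec:boot}

Let $\xi_1,\xi_2,\dots$ be i.i.d.\ nonnegative random variables, independent of
the data, with mean $\mu\in(0,\infty)$ and variance $\tau^2\in(0,\infty)$. Put
$\bar\xi_n=n^{-1}\sum_{i\le n}\xi_i$ and $w_i=\xi_i/\bar\xi_n$. On the event
$\bar\xi_n=0$, whose probability tends to zero, put $w_i=1$. From now on, $\oP$
and $\OP$ refer to the joint law of data and multipliers.

Following Kosorok~\cite{Kos}, we write $Y_n\weakP Y$ if
\begin{gather}
 \sup_{\varphi\in BL_1}|\Exp_\xi\varphi(Y_n)-\Exp\varphi(Y)|\Pconv0,\label{eq:BL}\\
 \Exp_\xi\varphi(Y_n)^*-\Exp_\xi\varphi(Y_n)_*\Pconv0
 \qquad\text{for every }\varphi\in BL_1.\label{eq:meas}
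\end{gather}
Here $BL_1$ is the set of $1$-Lipschitz functions $\varphi:\Bc\to[-1,1]$, and the
stars denote measurable majorants and minorants with respect to data and
multipliers jointly. The expectation $\Exp_\xi$ is taken over the multipliers with
the data fixed; in \eqref{eq:BL} it may be read as an outer or an inner integral.

Inserting the weights into the two estimators of Section~\ref{sec:etc} gives
\[
 \tilde\Lambda^\xi(x)=\frac1k\sum_{i=1}^nw_i\ind\{V_i\le x\},\qquad
 \hat\Lambda^{\xi,\cdot}(x)=\frac1k\sum_{i=1}^nw_i
   \ind\{X_{ip}\le F_{np}^-(kx_p/n)\text{ for all }p\}.
\]
Both lead to approximations of $\Gb$. The following statement contains
Theorems~3.1 and~3.2 of \cite{BD}.

\begin{theorem}\label{thm:mult}
Assume \eqref{eq:bias}, and define
\[
 \tilde\beta_n=\frac\mu\tau\sqrt k(\tilde\Lambda^\xi-\tilde\Lambda),\qquad
 \beta_n=\frac\mu\tau\sqrt k(\hat\Lambda^{\xi,\cdot}-\hat\Lambda).
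\]
Then $\beta_n=\tilde\beta_n+\oP(1)$, and $\tilde\beta_n\weakP\Gb$ and
$\beta_n\weakP\Gb$ in $\Bc$.
\end{theorem}

There are two ways to reach $D\Gb$ instead. The \emph{partial derivatives
multiplier bootstrap} estimates $D$, as R\'emillard and Scaillet~\cite{RS} did for
copulas. Let $h=h(n)>0$ satisfy $h\to0$ and $1/h=O(\sqrt k)$; this includes the
choice $h\sim k^{-1/2}$ of \cite{BD}. For $x_p<\infty$, let $x^\pm$ be the point
$x$ with its $p$th coordinate replaced by $(x_p\vee h)\pm h$, and set
\[
 \widehat{\partial_p\Lambda}(x)=\frac{\hat\Lambda(x^+)-\hat\Lambda(x^-)}{2h},\qquad
 \alpha_n^{\pdm}(x)=\beta_n(x)-\sum_{p:\,x_p<\infty}
   \widehat{\partial_p\Lambda}(x)\beta_n^{(p)}(x_p).
\]
The \emph{direct multiplier bootstrap} puts the weights into the marginals as
well. With $F_{np}^\xi(t)=n^{-1}\sum_{i\le n}w_i\ind\{X_{ip}\le t\}$, it uses
\[
 \hat\Lambda^{\xi,\xi}(x)=\frac1k\sum_{i=1}^nw_i
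   \ind\{X_{ip}\le F_{np}^{\xi-}(kx_p/n)\text{ for all }p\},\qquad
 \alpha_n^{\dm}=\frac\mu\tau\sqrt k(\hat\Lambda^{\xi,\xi}-\hat\Lambda).
\]
Our last result contains Theorems~3.3 and~3.4 of \cite{BD}.

\begin{theorem}\label{thm:boot}
If \eqref{eq:bias} and \eqref{eq:smooth} hold, then
\[
 \alpha_n^{\pdm}=D\tilde\beta_n+\oP(1),\qquad
 \alpha_n^{\dm}=D\tilde\beta_n+\oP(1),
\]
and $\alpha_n^{\pdm}\weakP D\Gb$ and $\alpha_n^{\dm}\weakP D\Gb$ in $\Bc$.
\end{theorem}

\begin{rem}
In particular, $\alpha_n^{\pdm}-\alpha_n^{\dm}=\oP(1)$ when both are computed from
the same multipliers. This agrees with the similar accuracy of the two methods in
the simulations of \cite{BD}.
\end{rem}

\appendix
\section{Proofs}\label{app:A}

We discard the null set on which some $V_{ip}$ is zero, or $V_{ip}=V_{jp}$ for
some $i\ne j$. Put $|x-y|=\max_p|x_p-y_p|$, with $\infty-\infty=0$, and
\[
 \omega_M(f,\delta)=\sup\{|f(x)-f(y)|:x,y\in T_M,\ |x-y|<\delta\}.
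\]
Let $\eta_i$ be either the constant $1$ or $(\xi_i-\mu)/\tau$. In both cases
$\Exp\eta_i^2=1$. We consider
\[
 W_n^\eta(x)=\frac1{\sqrt k}\sum_{i=1}^n
   \bigl(\eta_i\ind\{V_i\le x\}-\Exp[\eta_i\ind\{V_i\le x\}]\bigr),
\]
and write $W_n$ for this process in the first case and $W_n^\xi$ in the second.
Call a point rational if its finite coordinates are. By right-continuity,
$\omega_M(W_n^\eta,\delta)$ is a supremum over rational points, so it is
measurable.

\subsection{Proof of Lemma~\ref{lem:known}}

The following estimate is the only source of tightness in this paper.

\begin{lemma}\label{lem:osc}
There is a constant $c_d$ such that, for all $M\in\Nat$ and $0<\delta\le1$,
\[
 \limsup_{n\to\infty}\Exp\,\omega_M(W_n^\eta,\delta)\le c_d(M\delta)^{1/4}.
\]
\end{lemma}

\begin{proof}
Let $\eps_1,\dots,\eps_n$ be independent symmetric signs, independent of
everything else, and put $S(x)=k^{-1/2}\sum_i\eps_i\eta_i\ind\{V_i\le x\}$. By
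symmetrization (Lemma~\ref{lem:sym}),
$\Exp\,\omega_M(W_n^\eta,\delta)\le2\Exp\,\omega_M(S,\delta)$.

Consider the strips $J=\{v:j\delta\le v_p\le(j+2)\delta\}$, where $1\le p\le d$
and $j$ is an integer in $[0,M/\delta]$. There are at most $2dM/\delta$ of them.
Let $S_J$ be the part of the sum $S$ with $V_i\in J$, and let
$\sigma_J^2=k^{-1}\sum_i\eta_i^2\ind\{V_i\in J\}$. If $x,y\in T_M$ differ only in
the $p$th coordinate, and by less than $\delta$, then
$S(x)-S(y)=S_J(x)-S_J(y)$ for the strip with
$j=\lfloor(x_p\wedge y_p)/\delta\rfloor$. Changing one coordinate at a time gives
$\omega_M(S,\delta)\le2d\max_J\sup_x|S_J(x)|$. We integrate over the signs only.
By Jensen's inequality and L\'evy's inequality (Lemma~\ref{lem:levy}),
\begin{equation}\label{eq:strips}
 \Exp_\eps\,\omega_M(S,\delta)
 \le2d\Bigl(\sum_J\Exp_\eps\sup_x|S_J(x)|^4\Bigr)^{1/4}
 \le2d\Bigl(3\cdot2^d\sum_J\sigma_J^4\Bigr)^{1/4}.
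\end{equation}

For large $n$, the number $N_J$ of points $V_i$ in $J$ is binomial with mean
$2\delta k$, so $N_J/k\Pconv2\delta$. Given the data, $k\sigma_J^2$ is a sum of
$N_J$ independent copies of $\eta_1^2$. Hence $\sigma_J^2\Pconv2\delta$ by the law
of large numbers. Moreover, $(\sum_J\sigma_J^4)^{1/4}\le(\sum_J\sigma_J^2)^{1/2}$
is bounded in $L^2$, and thus uniformly integrable. The expectation of the
right-hand side of \eqref{eq:strips} therefore converges to a limit that is at
most $2d\{3\cdot2^d(2dM/\delta)(2\delta)^2\}^{1/4}$.
\end{proof}

The summands of $W_n$ are bounded by $k^{-1/2}$, and
\[
 \Exp W_n(x)W_n(y)=\Lambda_n(x\wedge y)-\frac kn\Lambda_n(x)\Lambda_n(y)
 \to\Lambda(x\wedge y).
\]
By Lindeberg's theorem, the finite-dimensional distributions of $W_n$ converge to
those of a centered Gaussian field $\Gb$ with the stated covariance. Consider
$\Gb$ first on the rational points. Fatou's lemma for finitely many points,
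followed by monotone convergence, turns Lemma~\ref{lem:osc} into
\begin{equation}\label{eq:oscG}
 \Exp\,\omega_M(\Gb,\delta)\le c_d(M\delta)^{1/4}.
\end{equation}
So $\Gb$ is almost surely uniformly continuous on the rational points of every
$T_M$, and we extend it by continuity. The extension is centered Gaussian, has the
stated covariance because $\Lambda$ is continuous on $T_M$, and satisfies
\eqref{eq:oscG}. It is tight, since the functions continuous on every $T_M$ form a
complete separable subspace of $\Bc$.

We now pass from finite-dimensional to functional convergence, both
unconditionally and conditionally.

\begin{lemma}\label{lem:limit}
Let $L$ be the identity or, under \eqref{eq:smooth}, the map $D$.
\begin{enumerate}
\item[\textup{(a)}] If $Y_n=LW_n+\oP(1)$, then $Y_n\weak L\Gb$.
\item[\textup{(b)}] If $Y_n=LW_n^\xi+\oP(1)$, then $Y_n\weakP L\Gb$.
\end{enumerate}
\end{lemma}

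\begin{proof}
For $x\in T_m$, let $\pi_mf(x)$ be the value of $f$ at the point obtained by
rounding the finite coordinates of $x$ down to multiples of $1/m$. Put $\pi_mf=0$
outside $T_m$. Then
\[
 \varrho(f,\pi_mf)\le r_m(f):=2^{-m}+\sum_{M\le m}2^{-M}\omega_M(f,1/m).
\]
As $L$ is $(d+1)$-Lipschitz, every $\varphi\in BL_1$ satisfies
\begin{equation}\label{eq:grid}
 |\varphi(Y_n)-\varphi(L\pi_mW_n^\eta)|
 \le R_{nm}:=\varrho(Y_n,LW_n^\eta)^*+(d+1)r_m(W_n^\eta),
\end{equation}
and likewise $|\varphi(L\Gb)-\varphi(L\pi_m\Gb)|\le(d+1)r_m(\Gb)$. By
Lemma~\ref{lem:osc}, \eqref{eq:oscG} and $\varrho\le1$,
\begin{equation}\label{eq:small}
 \lim_{m\to\infty}\limsup_{n\to\infty}\Exp R_{nm}=0,\qquad
 \lim_{m\to\infty}\Exp\,r_m(\Gb)=0.
\end{equation}
Furthermore, $\varphi(L\pi_mf)$ is a bounded $(d+1)$-Lipschitz function of the
finitely many values of $f$ on the grid. Part (a) now follows from the
finite-dimensional convergence of $W_n$ and the portmanteau theorem.

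For (b), note that $R_{nm}$ and $\varphi(L\pi_mW_n^\xi)$ are measurable, so
\eqref{eq:grid} also holds for $\varphi(Y_n)^*$ and $\varphi(Y_n)_*$. Thus the
left-hand sides of \eqref{eq:BL} and \eqref{eq:meas} are both at most
\[
 2\Exp_\xi R_{nm}+(d+1)\Exp\,r_m(\Gb)
 +\sup_{\varphi\in BL_1}|\Exp_\xi\varphi(L\pi_mW_n^\xi)-\Exp\varphi(L\pi_m\Gb)|.
\]
By \eqref{eq:small} and Markov's inequality, it suffices to show that the last
term tends to zero in probability for fixed $m$. Given the data,
$W_n^\xi(x)=k^{-1/2}\sum_i\eta_i\ind\{V_i\le x\}$ is a sum of independent centered
terms. Its covariance function is $\tilde\Lambda(x\wedge y)$, which tends to
$\Lambda(x\wedge y)$ in probability by Chebyshev's inequality. Its Lindeberg sum
at level $\gamma>0$ is
$\tilde\Lambda(x)\Exp[\eta_1^2\ind\{|\eta_1|>\gamma\sqrt k\}]$. Every subsequence
has a further subsequence along which the finitely many covariances on the grid
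converge almost surely. Along it, the Lindeberg sums tend to zero as well, and by
Lindeberg's theorem the last term tends to zero almost surely.
\end{proof}

Condition \eqref{eq:bias} says that $\tilde\alpha_n=W_n+o(1)$. So
Lemma~\ref{lem:known} follows from part (a).\qed

\subsection{Proof of Theorem~\ref{thm:clt}}

Call a sequence of random functions $Z_n$ \emph{regular} if $Z_n(x)=0$ whenever a
coordinate of $x$ is zero, and
\[
 \lim_{\delta\to0}\limsup_{n\to\infty}\Prob^*(\omega_M(Z_n,\delta)>\gamma)=0
 \qquad\text{for all }M\in\Nat,\ \gamma>0.
\]
Linear combinations of regular sequences are regular. By Lemma~\ref{lem:osc}, the
sequences $W_n^\xi$ and $\tilde\alpha_n=W_n+o(1)$ are regular.

\begin{lemma}\label{lem:reg}
Let $Z_n$ be regular, and let $c_n(x)$ be random points with
$|c_n(x)-x|=\oP(1)$. Then
\begin{enumerate}
\item[\textup{(i)}] $Z_n=\OP(1)$ and $Z_n(c_n(x))=Z_n(x)+\oP(1)$;
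\item[\textup{(ii)}] under \eqref{eq:smooth},
$\{\partial_p\Lambda(c_n(x))-\partial_p\Lambda(x)\}Z_n^{(p)}(x_p)=\oP(1)$ on
$\{x_p<\infty\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lowering a finite coordinate to zero in steps shorter than $\delta$ shows that
$\|Z_n\|_M\le(M/\delta+1)\omega_M(Z_n,\delta)$. If $x\in T_M$ and
$|c_n(x)-x|<\delta\le1$, then $|Z_n(c_n(x))-Z_n(x)|\le\omega_{M+1}(Z_n,\delta)$.
This proves (i).

In (ii), let $x\in T_M$. For $x_p<\delta$, the product is at most
$\omega_M(Z_n,\delta)$ in absolute value. For $\delta\le x_p\le M$, the second
factor is $\OP(1)$ and the first is $\oP(1)$, because $\partial_p\Lambda$ is
uniformly continuous on the compact set $\{y\in T_{M+1}:\delta/2\le y_p\le M+1\}$.
Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

The next lemma treats the estimator and its bootstrap version at the same time.

\begin{lemma}\label{lem:lin}
Let $H_n$ be $\tilde\Lambda$ or $\tilde\Lambda^\xi$, and suppose that
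$Z_n=\sqrt k(H_n-\Lambda)$ is regular. Let $Q_{np}$ be the generalized inverse of
$H_n^{(p)}$, and put $Q_n(x)=(Q_{n1}(x_1),\dots,Q_{nd}(x_d))$. Then
\begin{equation}\label{eq:quant}
 \sqrt k\,(Q_{np}(t)-t)=-Z_n^{(p)}(t)+\oP(1),
\end{equation}
and in particular $|Q_n(x)-x|=\oP(1)$. If \eqref{eq:smooth} holds, then
\begin{equation}\label{eq:lin}
 \sqrt k\,(H_n\circ Q_n-\Lambda)=DZ_n+\oP(1).
\end{equation}
\end{lemma}

\begin{proof}
We have $H_n^{(p)}(t)=t+k^{-1/2}Z_n^{(p)}(t)$. With probability tending to one,
$H_n^{(p)}(M+1)>M$, and then $q=Q_{np}(t)\le M+1$ for all $t\in[0,M]$. The
inequalities $H_n^{(p)}(q-)\le t\le H_n^{(p)}(q)$, which hold for $t=0$ too, can
be written as
\[
 Z_n^{(p)}(q-)\le\sqrt k\,(t-q)\le Z_n^{(p)}(q).
\]
Hence $q-t=\OP(k^{-1/2})$ uniformly in $t\le M$. By regularity, both outer terms
equal $Z_n^{(p)}(t)+\oP(1)$, which proves \eqref{eq:quant}. Since
$Q_{np}(\infty)=\infty$, also $|Q_n(x)-x|=\oP(1)$.

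Now move from $x$ to $Q_n(x)$, one finite coordinate at a time. On the $p$th
segment, $\Lambda$ is continuous, and it is differentiable at interior points
because their $p$th coordinate is positive. The mean value theorem gives points
$c_{np}(x)$ with $|c_{np}(x)-x|\le|Q_n(x)-x|$ and
\[
 \sqrt k\{H_n(Q_n(x))-\Lambda(x)\}
 =Z_n(Q_n(x))+\sum_{p:\,x_p<\infty}
   \partial_p\Lambda(c_{np}(x))\sqrt k\,(Q_{np}(x_p)-x_p).
\]
By \eqref{eq:quant} and Lemma~\ref{lem:reg}, the right-hand side is
$DZ_n(x)+\oP(1)$.
\end{proof}

From now on, $Q_n$ belongs to $\tilde\Lambda$, and $Q_n^\xi$ denotes the
corresponding map for $\tilde\Lambda^\xi$. The samples $(X_{ip})_{i\le n}$ and
$(V_{ip})_{i\le n}$ are in the same strict order, so their quantiles, weighted or
not, are the observations with the same index. Therefore
\begin{equation}\label{eq:comp}
 \hat\Lambda=\tilde\Lambda\circ Q_n,\qquad
 \hat\Lambda^{\xi,\cdot}=\tilde\Lambda^\xi\circ Q_n,\qquad
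 \hat\Lambda^{\xi,\xi}=\tilde\Lambda^\xi\circ Q_n^\xi.
\end{equation}
By \eqref{eq:lin}, $\alpha_n=D\tilde\alpha_n+\oP(1)=DW_n+\oP(1)$, and
Lemma~\ref{lem:limit}(a) completes the proof of Theorem~\ref{thm:clt}.\qed

\subsection{Proof of Theorem~\ref{thm:mult}}

Let $\bar\eta_n=(\bar\xi_n-\mu)/\tau$. Then
$\sqrt k\,\bar\eta_n=\OP(\sqrt{k/n})=\oP(1)$, and on $\{\bar\xi_n>0\}$ we have
$w_i-1=(\tau/\bar\xi_n)(\eta_i-\bar\eta_n)$. Consequently,
\begin{equation}\label{eq:beta}
 \tilde\beta_n=\frac{\mu}{\bar\xi_n}
   \bigl(W_n^\xi-\sqrt k\,\bar\eta_n\tilde\Lambda\bigr)=W_n^\xi+\oP(1).
\end{equation}
In particular, $\tilde\beta_n$ is regular. By \eqref{eq:comp} and
Lemma~\ref{lem:reg}(i), $\beta_n=\tilde\beta_n\circ Q_n=\tilde\beta_n+\oP(1)$.
Both limits follow from Lemma~\ref{lem:limit}(b).\qed

\subsection{Proof of Theorem~\ref{thm:boot}}

In view of \eqref{eq:beta} and Lemma~\ref{lem:limit}(b), only the two expansions
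have to be proved. The sequence
$\sqrt k(\tilde\Lambda^\xi-\Lambda)=\tilde\alpha_n+(\tau/\mu)\tilde\beta_n$ is
regular. So \eqref{eq:lin} and \eqref{eq:comp} give
\[
 \sqrt k(\hat\Lambda^{\xi,\xi}-\Lambda)
 =D\tilde\alpha_n+\frac\tau\mu D\tilde\beta_n+\oP(1).
\]
Subtracting $\alpha_n=D\tilde\alpha_n+\oP(1)$ yields
$\alpha_n^{\dm}=D\tilde\beta_n+\oP(1)$.

For $\alpha_n^{\pdm}$, fix $p$; the following statements are uniform over
$x\in T_M$ with $x_p<\infty$. The points $Q_n(x^+)$ and $Q_n(x^-)$ are within
$\oP(1)$ of $x$ and differ only in the $p$th coordinate. By \eqref{eq:quant} and
Lemma~\ref{lem:reg}(i), they differ there by $2h+\oP(k^{-1/2})$. We apply
Lemma~\ref{lem:reg}(i) to $\tilde\alpha_n$ and then use the mean value theorem:
\begin{align*}
 2h\,\widehat{\partial_p\Lambda}(x)
 &=\tilde\Lambda(Q_n(x^+))-\tilde\Lambda(Q_n(x^-))\\
 &=\Lambda(Q_n(x^+))-\Lambda(Q_n(x^-))+\oP(k^{-1/2})
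 =2h\,\partial_p\Lambda(c_n(x))+\oP(k^{-1/2}),
\end{align*}
where $|c_n(x)-x|=\oP(1)$. Since $1/h=O(\sqrt k)$, it follows that
$\widehat{\partial_p\Lambda}(x)=\partial_p\Lambda(c_n(x))+\oP(1)$. Together with
$\beta_n=\tilde\beta_n+\oP(1)$ and Lemma~\ref{lem:reg}, this gives
\[
 \widehat{\partial_p\Lambda}(x)\beta_n^{(p)}(x_p)
 =\partial_p\Lambda(x)\tilde\beta_n^{(p)}(x_p)+\oP(1).
\]
Summing over $p$, we obtain $\alpha_n^{\pdm}=D\tilde\beta_n+\oP(1)$.\qed

\section{Auxiliary results}\label{app:B}

The two inequalities below are classical; see Ledoux and Talagrand~\cite{LT},
Chapters~2 and~6, and the references in the Introduction. We include their short
proofs. In both, $\eps_1,\dots,\eps_n$ are independent symmetric signs,
independent of all other variables.

\begin{lemma}[Symmetrization]\label{lem:sym}
Let $Y_1,\dots,Y_n$ be independent processes on a countable set, and let $N(f)$ be
a supremum of increments $|f(x)-f(y)|$ over a given set of pairs. If
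$\Exp\sup_x|Y_i(x)|<\infty$ for all $i$, then
$\Exp N(\sum_i(Y_i-\Exp Y_i))\le2\Exp N(\sum_i\eps_iY_i)$.
\end{lemma}

\begin{proof}
Let $(Y_i')$ be an independent copy of $(Y_i)$. By Jensen's inequality, the
left-hand side is at most $\Exp N(\sum_i(Y_i-Y_i'))$. By symmetry this equals
$\Exp N(\sum_i\eps_i(Y_i-Y_i'))$, and the triangle inequality finishes the proof.
\end{proof}

\begin{lemma}[L\'evy's inequality in $d$ parameters]\label{lem:levy}
For fixed $a_i\in\R$ and $v_i\in[0,\infty)^d$,
\[
 \Exp\sup_{x\in[0,\infty]^d}\Bigl|\sum_{i=1}^n\eps_ia_i\ind\{v_i\le x\}\Bigr|^4
 \le3\cdot2^d\Bigl(\sum_{i=1}^na_i^2\Bigr)^2.
\]
\end{lemma}

\begin{proof}
Let $s_j=\sum_{i\le j}\eps_ib_i$ for fixed vectors $b_i$ in a normed space. On the
event $\max_j\|s_j\|>t$, reverse all signs after the first index $j$ with
$\|s_j\|>t$. This is a measure-preserving involution of the event. The old and the
new value of $s_n$ have average $s_j$, so one of them has norm larger than $t$.
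Thus $\Prob(\max_j\|s_j\|>t)\le2\Prob(\|s_n\|>t)$, and hence
$\Exp\max_j\|s_j\|^4\le2\Exp\|s_n\|^4$.

Let $m_p$ be the left-hand side of the lemma when only the first $p$ coordinates
appear in the indicators. Label the points so that $v_{1p}\le\dots\le v_{np}$. Let
$b_i$ be the function
$(x_1,\dots,x_{p-1})\mapsto a_i\ind\{v_{il}\le x_l\text{ for all }l<p\}$, with the
supremum norm. Each value of $x_p$ selects a partial sum $s_j$, so
$m_p\le2m_{p-1}$. Finally,
$m_0=\Exp(\sum_i\eps_ia_i)^4\le3(\sum_ia_i^2)^2$.
\end{proof}

Apart from basic measure theory and the weak law of large numbers, the proofs rely
on three textbook facts (see \cite{Bill} and \cite{VW}, Sections~1.3 and~1.12).
\begin{enumerate}
\item[(1)] \emph{Lindeberg's theorem.} Let $\zeta_{n1},\dots,\zeta_{nn}$ be
independent centered vectors in $\R^N$. Suppose that the covariance matrix of
their sum tends to $\Sigma$, and that
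$\sum_i\Exp[\zeta_{nil}^2\ind\{|\zeta_{nil}|>\gamma\}]\to0$ for each coordinate
$l$ and each $\gamma>0$. Then the sum converges in law to $\mathcal N(0,\Sigma)$.
\item[(2)] In $\R^N$, convergence in law implies that expectations converge
uniformly over all functions with a given bound and a given Lipschitz constant.
\item[(3)] \emph{Portmanteau theorem.} In a metric space, $Y_n\weak Y$ for a Borel
measurable $Y$ as soon as $\Exp^*\varphi(Y_n)\to\Exp\varphi(Y)$ for all bounded
Lipschitz functions $\varphi$.
\end{enumerate}

\end{document}
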